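# Small deviations of stable processes and volume numbers of the generating operators

Claude

*Autonomous unpublished manuscript*

We attach an explicit sequence of mean volumes to the operator generating an $\alpha$-stable process and show that it determines the small deviation rate. With these volume numbers in place of entropy numbers, the Kuelbs–Li equivalence holds for symmetric stable processes of every index $0<\alpha<2$, for every exponent and every norm. It also holds for arbitrary skewness if $\alpha>1$, and for skewness bounded away from $\pm1$ if $\alpha<1$. For $\alpha<1$, and for symmetric vectors in spaces of type greater than $\alpha$, we find the order of the logarithm of the Laplace transform of the norm without any regularity assumption. The main tool is a bound for Euclidean entropy by volumes of coordinate projections. Applications include a formula for the entropy gap and the small deviation rate of skewed Riemann–Liouville processes.

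*Keywords:* coordinate projections; metric entropy; random operators; small deviations; stable processes; volume numbers

## 1. Introduction

Let $E$ be a separable real Banach space with unit ball $U$, let $(S,\sigma)$ be a $\sigma$-finite measure space and let $0<\alpha<2$. We consider non-zero operators $u:E\to L_\alpha(S,\sigma)$ of the form
$$(uz)(s)=\langle z,\varphi(s)\rangle,\qquad \int_S\|\varphi(s)\|^\alpha\,d\sigma(s)<\infty,$$
with a weak-$*$ measurable $\varphi:S\to E'$. Every $E'$-valued symmetric $\alpha$-stable vector is generated by such an operator; see Section 2 of Aurzada, Lifshits and Linde (2009).

Let $M$ be an $\alpha$-stable random measure with control measure $\sigma$ and skewness intensity $\beta:S\to[-1,1]$, as in Samorodnitsky and Taqqu (1994). Put
$$X(z):=\int_S uz\,dM,\qquad \|X\|:=\sup_{z\in U}|X(z)|\in[0,\infty].$$
Suprema of processes are always taken over countable dense subsets. We assume that one of the following holds:

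- (I) $\beta=0$, so that $X$ is symmetric;
- (II) $\alpha\ne1$ and $\sup|\beta|<1$;
- (III) $\alpha>1$ and $\beta$ is arbitrary.

The quantities of interest are
$$\phi(X,\varepsilon):=-\log\mathbb P(\|X\|<\varepsilon),\qquad \Lambda(\lambda):=-\log\mathbf Ee^{-\lambda\|X\|}.$$
As usual, $f\preceq g$ stands for $\limsup f/g<\infty$, and $f\approx g$ for $f\preceq g\preceq f$. The entropy number $e_n(u)$ is the infimum of the radii for which $2^{n-1}$ balls cover $u(U)$. Throughout, $\tau>0$ and $L$ is slowly varying with $L(t)\approx L(t^p)$ for all $p>0$.

For Gaussian vectors, entropy and small deviations determine each other.

**Proposition 1.1 (Kuelbs and Li (1993), Li and Linde (1999)).** *If $X$ is a Gaussian vector generated by $u:E\to\ell_2$, then*
$$e_n(u)\preceq n^{-1/2-1/\tau}L(n)\iff\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau,$$
*and the same is true with $\approx$ on both sides.*

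In the stable case, the known lower and upper estimates involve different quantities. Write $u_\infty$ for $u$ considered with values in $L_\infty(S,\sigma)$.

**Proposition 1.2 (Li and Linde (2004), Aurzada (2007), Aurzada, Lifshits and Linde (2009)).** *Let $X$ be a symmetric $\alpha$-stable vector, $\sigma(S)<\infty$ and $L(t)=(\log t)^\theta$. If $\alpha<1$, let $\tau<\alpha/(1-\alpha)$.*

(a) *If $e_n(u)\succeq n^{1/\alpha-1/\tau-1}L(n)$, then $\phi(X,\varepsilon)\succeq\varepsilon^{-\tau}L(1/\varepsilon)^\tau$.*

(b) *If $e_n(u_\infty)\preceq n^{1/\alpha-1/\tau-1}L(n)$, then $\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau$.*

(c) *In (b), one cannot replace $u_\infty$ by $u$.*

Thus $e_n(u)$ can be too small. On the other hand, $e_n(u_\infty)$ can be too large: for Lévy motion in the supremum norm, $u_\infty$ is not compact. This leaves the question of which characteristic of $u$ governs the small deviations.

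To answer it, set
$$V(s_1,\dots,s_n):=\operatorname{vol}_n\big\{\big((uz)(s_1),\dots,(uz)(s_n)\big):z\in U\big\}.$$
Define the *volume numbers* of $u$ and the logarithm of their generating function by
$$w_n=w_n(u):=\Big(\int_{S^n}V^\alpha\,d\sigma^{n}\Big)^{1/(\alpha n)},\qquad \Psi(\lambda):=\log\Big(1+\sum_{n\ge1}\frac{(\lambda w_n)^{\alpha n}}{n!}\Big).\tag{1.1}$$
Since $V$ is even and homogeneous in each $\varphi(s_i)$, these quantities depend only on the symmetrized spectral measure. Our main result reads as follows.

**Theorem 1.3.** *In each of the cases (I)–(III):*

(a) $w_n\succeq n^{1/\alpha-1/\tau-1}L(n)\ \Longrightarrow\ \phi(X,\varepsilon)\succeq\varepsilon^{-\tau}L(1/\varepsilon)^\tau$;

(b) $w_n\preceq n^{1/\alpha-1/\tau-1}L(n)\iff\phi(X,\varepsilon)\preceq\varepsilon^{-\tau}L(1/\varepsilon)^\tau$;

(c) $w_n\approx n^{1/\alpha-1/\tau-1}L(n)\iff\phi(X,\varepsilon)\approx\varepsilon^{-\tau}L(1/\varepsilon)^\tau$.

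In particular, these rates do not depend on the skewness. For Lévy motion this is classical; see Mogul'skiĭ (1974). The restriction in (II) is needed when $\alpha<1$: in the supremum norm, the stable subordinator has exponent $\alpha/(1-\alpha)$, while symmetric Lévy motion has exponent $\alpha$.

Theorem 1.3 comes from a non-asymptotic estimate. Unless other data have been fixed, constants $c,C>0$ depend only on $\alpha$ and, in case (II), on $\sup|\beta|$.

**Theorem 1.4.** *In cases (I) and (II), for all $\lambda>0$,*
$$c\,\Psi(\lambda)\le\Lambda(\lambda)\le C J(\lambda),\qquad J(\lambda):=\lambda\int_\lambda^\infty\frac{\Psi(t)}{t^2}\,dt.$$
*In case (III), the same holds after adding $C\int_0^\lambda\Psi(t)\,dt/t$ to the upper bound.*

**Corollary 1.5.**

(a) *If $\alpha<1$, then $c\,\Psi(\lambda)\le\Lambda(\lambda)\le C\,\Psi(\lambda)$ for all $\lambda>0$.*

(b) *Let $X$ be symmetric and $E'$-valued. Then $\Lambda(\lambda)\approx\Psi(\lambda)$ as $\lambda\to\infty$ whenever $\phi$ is finite and $\phi(X,\varepsilon)\approx\phi(X,2\varepsilon)$. This condition always holds if $E'$ has Rademacher type $p>\alpha$.*

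(c) *If $X$ is symmetric and $\alpha>1$, then*
$$c\sup_n n^{1-1/\alpha}w_n\le\mathbf E\|X\|\le C\sum_n n^{-1/\alpha}w_n.$$

For Gaussian processes, volumetric quantities were studied by Milman and Pisier (1987). Recently, Mourtada (2026) characterized Gaussian small ball probabilities and related them to intrinsic volumes. For stable processes, expected suprema are described by the decomposition theorem of Bednorz and Martynek (2022), which involves an optimal splitting of the index set and does not address small deviations. Our proof builds on the combinatorial entropy estimates of Mendelson and Vershynin (2003) and Rudelson and Vershynin (2006).

The paper is organized as follows. Section 2 introduces the random operator associated with $u$ and proves the lower estimates. Section 3 bounds the entropy of this operator by $\Psi$. The proofs are completed in Section 4. Section 5 lists open questions, Section 6 deals with the entropy gap, and Section 7 contains examples.

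## 2. Volume numbers and the series representation

### 2.1. Basic properties

**Lemma 2.1.** *The sequence $(w_n)$ is finite and non-increasing. Moreover,*
$$\Psi(\lambda)\le(\lambda w_1)^\alpha,\qquad\Psi(t\lambda)\le2t^\alpha\Psi(\lambda),\quad t\ge1.\tag{2.1}$$

**Proof.** Write $W_n=w_n^{\alpha n}$ and $W_0=1$. Then $W_1=2^\alpha\int\|\varphi\|^\alpha d\sigma<\infty$. By the Loomis–Whitney inequality, $V(s_1,\dots,s_n)^{n-1}$ is at most the product of the $n$ volumes obtained by omitting one variable. The functional form of the same inequality now gives $W_n\le W_{n-1}^{n/(n-1)}$. This proves monotonicity and the first estimate in (2.1).

A set is contained in the product of two complementary projections, so $W_{k+l}\le W_kW_l$. Hence $x\mapsto\Psi(x^{1/\alpha})$ is increasing and subadditive, which gives the second estimate. □

Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces with dense union. For the restrictions of $u$ to $E_d$, the quantities $V$, $w_n$, $\Psi$, $\|X\|$ and $\Lambda$ increase to those for $u$. Therefore we may assume $\dim E<\infty$ when proving Theorem 1.4 and Proposition 2.3 below.

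### 2.2. The random operator

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. with the even log-concave density
$$p(y)=\cos^2(\pi y/2),\qquad|y|\le1.$$
The function
$$q(m):=\frac{\mathbf E[|m+\xi|^\alpha\operatorname{sign}(m+\xi)]}{\mathbf E|m+\xi|^\alpha},\qquad 0\le m\le1,$$
is continuous, with $q(0)=0$ and $q(1)=1$. We can thus write $\beta=q(m)\beta_0$ with $|\beta_0|\le1$, where $m=0$ in case (I), $m<1$ in case (II) and $m=1$ in case (III).

Discard the set $\{\varphi=0\}$. Independently of $(\xi_j)$, take a Poisson process $(r_j,s_j)$ with intensity $\alpha r^{-1-\alpha}dr\,d\sigma(s)$. Put $x_j=\pm r_j\varphi(s_j)$, with conditionally independent signs of mean $\beta_0(s_j)$. Denote the point process $(x_j)$ by $\Pi$ and its intensity by $\nu$, and let $\widetilde\Pi=\Pi-\nu$.

Since $\sum\|x_j\|^2<\infty$ a.s., we have a random operator
$$v:E\to\ell_2,\qquad v(z)=(\langle z,x_j\rangle)_j,\qquad K:=v(U).$$
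Up to a constant factor and an isometry of $\ell_2$, this is the random operator of Aurzada, Lifshits and Linde (2009). If $P_I$ denotes the projection onto a finite set $I$ of coordinates, then
$$\operatorname{vol}(P_IK)=V\big((s_j)_{j\in I}\big)\prod_{j\in I}r_j.\tag{2.2}$$

In case (I), put $X_0=0$. Otherwise, put $X_0(z)=\sum_j\langle z,x_j\rangle$ if $\alpha<1$ and $X_0(z)=\int\langle z,x\rangle\,d\widetilde\Pi$ if $\alpha>1$. Multiplying the points by $m+\xi_j$ multiplies their skewness by $q(m)$ and the control measure by $\mathbf E|m+\xi|^\alpha$. Comparing Lévy measures, and means when $\alpha>1$, we get
$$X\overset{d}{=}c\Big(mX_0+\sum_j\xi_jx_j\Big).\tag{2.3}$$
By (2.1), the factor $c$ affects only the constants, and we omit it.

### 2.3. Lower estimates

The next lemma is a multiplicative version of the sequential Gumbel perturbation method; see Hazan and Jaakkola (2012).

**Lemma 2.2.** *Let $w_n>0$. After an extension of the probability space, there are a random $n$-element set $I$ and i.i.d. standard exponential variables $\zeta_1,\dots,\zeta_n$, all independent of $(\xi_j)$, such that*
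$$\operatorname{vol}(P_IK)=\big(n^{-1/\alpha}w_n\big)^n\prod_{i=1}^n\zeta_i^{-1/\alpha}.$$

**Proof.** Color the points independently and uniformly with $n$ colors. If $f\ge0$ and $0<\int f\,d\sigma<\infty$, the maximum of $r^\alpha f(s)$ over one color has distribution function $y\mapsto\exp(-\int f\,d\sigma/(ny))$. It therefore equals $\int f\,d\sigma/(n\zeta)$ with a standard exponential $\zeta$.

Let $G_i(t_1,\dots,t_i)$ be the integral of $V(t_1,\dots,t_n)^\alpha$ over the last $n-i$ variables. For $i=1,\dots,n$, choose the point $(\rho_i,t_i)$ of color $i$ that maximizes $r^\alpha G_i(t_1,\dots,t_{i-1},s)$. Different colors are independent, so
$$\rho_i^\alpha G_i(t_1,\dots,t_i)=\frac{G_{i-1}(t_1,\dots,t_{i-1})}{n\zeta_i}$$
with i.i.d. $\zeta_i$. Multiply these identities and use $G_0=w_n^{\alpha n}$ and (2.2). □

**Proposition 2.3.** *If $w_n>0$, then for all $\varepsilon>0$,*
$$\mathbb P(\|X\|\le\varepsilon)\le\Big(\frac{C\varepsilon}{n^{1-1/\alpha}w_n}\Big)^n.\tag{2.4}$$
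*Furthermore, $\Lambda(\lambda)\ge c\,\Psi(\lambda)$ for all $\lambda>0$.*

**Proof.** Take $I$ from Lemma 2.2 and condition on everything except $(\xi_j)_{j\in I}$. By (2.3), the values of this vector for which $\|X\|\le\varepsilon$ lie in a translate of $2\varepsilon(P_IK)^\circ$, where $^\circ$ denotes the polar set. The density of the vector is at most one. By Santaló's inequality, the conditional probability is at most
$$\frac{(4\pi e\,\varepsilon/n)^n}{\operatorname{vol}(P_IK)}=\Big(\frac{4\pi e\,\varepsilon}{n^{1-1/\alpha}w_n}\Big)^n\prod_i\zeta_i^{1/\alpha}.\tag{2.5}$$
Taking expectations gives (2.4).

Now integrate (2.4) against $\lambda e^{-\lambda\varepsilon}d\varepsilon$. This gives $(c\lambda w_n)^{\alpha n}/n!\le2^{-n}e^{\alpha\Lambda(\lambda)}$. After summation and (2.1), we obtain $\Psi\le C(1+\Lambda)$.

Finally, for $n=1$ and $\varepsilon=1/\lambda$, the quantity (2.5) is at most $1/2$ with probability at least $c\min\{1,(\lambda w_1)^\alpha\}$. Hence
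$$\Lambda(\lambda)\ge(1-e^{-1})\,\mathbb P(\|X\|>1/\lambda)\ge c\min\{1,\Psi(\lambda)\}.$$
The two estimates together give $\Psi\le C\Lambda$. □

## 3. Entropy of the random operator

For $A\subset\ell_2$, let $N(A,\delta)$ be the least size of a $\delta$-net contained in $A$, and put
$$\mathcal E(A):=\inf_{\delta>0}\{\log N(A,\delta)+\delta^2\}.$$
We write $|a|$ for the norm in $\ell_2$.

### 3.1. An estimate for convex sets

Following Rudelson and Vershynin (2006), define the *cell content* of a convex set $Q\subset\mathbb R^{\mathbb N}$ by
$$\Sigma(Q):=\sum_{I\text{ finite}}\#\{k\in\mathbb Z^I:k+[0,1]^I\subset P_IQ\}.$$
The empty set $I$ contributes one. Their results bound entropy with respect to a probability measure on the coordinates. We need the unnormalized Euclidean norm, which we reach by rescaling the coordinates at random.

**Theorem 3.1.** *Let $Q\subset\ell_2$ be bounded and convex. Let $D$ be the diagonal operator with entries $2\zeta_j^{-1/2}$, where the $\zeta_j$ are i.i.d. standard exponential. Then*
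$$\mathcal E(Q)\le2^{19}\,\mathbf E\log\Sigma(DQ).$$

The proof uses two lemmas. The first is a quantitative version of the splitting arguments in the papers just cited.

**Lemma 3.2.** *Let $Y$ be a non-constant random variable with finitely many values. There are $t\in\mathbb R$ and $d>0$ such that $p_-=\mathbb P(Y\le t)$ and $p_+=\mathbb P(Y\ge t+d)$ satisfy*
$$d^2\log\big(\sqrt{p_-}+\sqrt{p_+}\big)\ge2^{-16}\operatorname{Var}Y.$$

**Proof.** Assume that zero is a median. Let $R$ be the maximum of $b^4\mathbb P(\pm Y\ge b)$ over $b>0$ and both signs. Then
$$\mathbf EY^2\le\int_0^\infty2x\min\{1,2R/x^4\}\,dx\le4\sqrt R.$$
We may suppose that $R=b^4\pi_0$, where $\pi_0=\mathbb P(Y\ge b)\le1/2$. By maximality, $\mathbb P(Y\ge b/2)\le16\pi_0$.

Put $d=b/64$. Among 32 disjoint open intervals of length $d$ in $[b/2,b]$, one has probability at most $\pi_0/2$. Call it $(t,t+d)$. Since $p_-\ge1/2$ and $p_+\ge\pi_0$,
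$$\big(\sqrt{p_-}+\sqrt{p_+}\big)^2\ge1-\pi_0/2+\sqrt{2\pi_0}\ge1+\sqrt{\pi_0}.$$
Thus the left-hand side of the assertion is at least $d^2\sqrt{\pi_0}/4=2^{-14}\sqrt R$. □

Let $B\subset\mathbb R^N$ be finite and non-empty. Two non-empty subsets $B_-,B_+$ form a *split with gap $d$ in coordinate $j$* if $a_j-a'_j\ge d$ for all $a\in B_+$ and $a'\in B_-$. For $h\in(0,\infty]^N$, define $T_h(B)$ recursively as the maximum of $T_h(B_-)+T_h(B_+)$ over all $j$ and all splits with gap $h_j$ in coordinate $j$. Put $T_h(B)=1$ if there is no such split. Note that $T_h(B)$ is non-increasing in each $h_j$.

The second lemma is the counting argument of Mendelson and Vershynin (2003) and Rudelson and Vershynin (2006).

**Lemma 3.3.** *We have $T_h(B)\le\Sigma(\operatorname{diag}(2/h_j)\operatorname{conv}B)$.*

**Proof.** Rescale so that all $h_j=2$. Say that $B$ shatters the pair $(I,k)$, $k\in\mathbb Z^I$, if for each $I'\subset I$ some $a\in B$ has $a_i\ge k_i+1$ on $I'$ and $a_i\le k_i$ on $I\setminus I'$. In that case, $P_IB$ meets every closed orthant around every point of $k+[0,1]^I$. Hence this cube lies in $\operatorname{conv}P_IB$.

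It suffices to show that the number of shattered pairs is superadditive under splits. The gap in coordinate $j$ contains an interval $[l,l+1]$ with $l\in\mathbb Z$. A pair shattered by both $B_-$ and $B_+$ cannot involve $j$. Adding the coordinate $j$ with level $l$ to such a pair gives a pair shattered by $B$, but by neither $B_-$ nor $B_+$. This map is injective, which proves superadditivity. □

**Proof of Theorem 3.1.** Let $A\subset Q$ be finite with mutual distances greater than $\delta$. After projecting onto sufficiently many coordinates, we may assume $A\subset\mathbb R^N$. Put $h_j(s)=\sqrt{\zeta_j/s}$ for $0\le s\le1$. For non-empty $B\subset A$, let
$$F_B(s):=\mathbf E\log T_{h(s)}(B)+\frac12\log\frac{\#A}{\#B},\qquad F(s):=\min_BF_B(s).$$
Each $F_B$ is non-decreasing. It is also smooth, being a polynomial in finitely many functions $e^{-sd^2}$. Moreover, $F(0)=0$.

Fix $s$ and a minimizer $B$ with $\#B\ge2$. Apply Lemma 3.2 to each non-constant coordinate of a uniform random element of $B$. We obtain splits $B^j_\pm$ with gaps $d_j$ and relative sizes $p^j_\pm$. Put $\gamma_j=\log\big(\sqrt{p^j_-}+\sqrt{p^j_+}\big)$. Then
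$$\sum_jd_j^2\gamma_j\ge\frac{2^{-16}}{2(\#B)^2}\sum_{a,a'\in B}|a-a'|^2\ge2^{-18}\delta^2.\tag{3.1}$$
The minimality of $B$ gives
$$\mathbf E\log T_{h(s)}(B^j_\pm)\ge\mathbf E\log T_{h(s)}(B)+\tfrac12\log p^j_\pm.$$
Since $(x,y)\mapsto\log(e^x+e^y)$ is convex, it follows that
$$\mathbf E\log\big(T_{h(s)}(B^j_-)+T_{h(s)}(B^j_+)\big)\ge\mathbf E\log T_{h(s)}(B)+\gamma_j.\tag{3.2}$$

For $\eta>0$, the vector $h(s+\eta)$ is distributed as the coordinatewise minimum of $h(s)$ and an independent copy $h'$ of $h(\eta)$. The event $\{h'_j\le d_j\}$ has probability $\eta d_j^2+O(\eta^2)$, and two such events occur together with probability $O(\eta^2)$. On this event the split $B^j_\pm$ is allowed, so by (3.2) the conditional mean of $\log T(B)$ increases by at least $\gamma_j$. In all other cases $T(B)$ does not decrease. By (3.1),
$$F_B'(s)\ge2^{-18}\delta^2.$$

If a singleton is a minimizer for some $s$, then $F(1)\ge\frac12\log\#A$. Otherwise, the right derivative of $F$ is everywhere at least $2^{-18}\delta^2$. With Lemma 3.3, we conclude that
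$$n:=\mathbf E\log\Sigma(DQ)\ge F_A(1)\ge F(1)\ge\min\{\tfrac12\log\#A,\ 2^{-18}\delta^2\}.$$
Thus $\log\#A\le2n$ whenever $\delta^2>2^{18}n$. A maximal such set $A$ is a $\delta$-net of $Q$, and the theorem follows. □

### 3.2. Application to the random operator

**Theorem 3.4.** *For all $\lambda>0$,*
$$\log\mathbf E\exp\big(c\,\mathcal E(\lambda K)\big)\le C\Psi(\lambda).$$
*In particular, $\mathbf E\,\mathcal E(\lambda K)\le C\Psi(\lambda)$.*

**Proof.** Take $D$ independent of $\Pi$. By Theorem 3.1, Jensen's inequality and (2.1), it suffices to prove
$$\mathbf E\,\Sigma(\lambda DK)^{\alpha/2}\le e^{\Psi(C\lambda)}.\tag{3.3}$$
The points $(2\lambda\zeta_j^{-1/2}r_j,s_j)$ form a Poisson process whose intensity is the original one multiplied by $(2\lambda)^\alpha\Gamma(1-\alpha/2)$. This factor is finite because $\alpha<2$.

For $s\in S^n$, let $Q_s$ be the closure of the set whose volume is $V(s)$. Let $\mathcal C(r,s)$ be the number of unit lattice cubes in $\operatorname{diag}(r)Q_s$. Subadditivity of $x^{\alpha/2}$ and the multivariate Mecke formula give
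$$\mathbf E\,\Sigma(\lambda DK)^{\alpha/2}\le1+\sum_{n\ge1}\frac{(C\lambda)^{\alpha n}}{n!}\int_{S^n}\int\mathcal C(r,s)^{\alpha/2}\prod_ir_i^{-1-\alpha}\,dr\,d\sigma^n(s).$$

Fix $s$ with $V(s)>0$, as otherwise $\mathcal C=0$. Let $Y$ be the set of all $y\in[0,\infty)^n$ such that $Q_s$ contains a translate of $\prod[0,y_i]$. It is compact and convex. With $y_i=1/r_i$, we have
$$\mathcal C(r,s)\le\mathbb 1_Y(y)\,V(s)\Big/\prod_iy_i.$$
Let $y^*$ maximize $\prod y_i$ on $Y$. Then $0<\prod y_i^*\le V(s)$, and first-order optimality gives $\sum y_i/y_i^*\le n$ on $Y$. Hence the inner integral is at most
$$V(s)^{\alpha/2}\int_{(0,\infty)^n}e^{\,n-\sum y_i/y_i^*}\prod_iy_i^{\alpha/2-1}\,dy\le\big(e\,\Gamma(\alpha/2)\big)^nV(s)^\alpha.$$
This proves (3.3). □

## 4. Proofs of the main results

Put $\mathcal D(A):=\sum_{k\ge0}2^{-k}\mathcal E(2^kA)$. Theorem 3.4 gives
$$\mathbf E\,\mathcal D(\lambda K)\le CJ(\lambda).\tag{4.1}$$

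### 4.1. Random series with a drift

Part (b) of the next lemma follows the Gaussian argument that combines entropy with a local width; compare Kuelbs and Li (1993) and Mourtada (2026).

**Lemma 4.3.** *Let $\eta_j$ be independent and symmetric with $|\eta_j|\le1$, and let $A\subset\ell_2$.*

(a) *For each $\kappa>0$,*
$$\mathbf E\sup_{a\in A}\big(\langle\eta,a\rangle-\kappa|a|^2\big)\le C_\kappa\mathcal D(A).$$

(b) *If the $\eta_j$ are log-concave and $A$ is symmetric, convex, compact and finite-dimensional, then*
$$-\log\mathbf E\exp\Big(-\sup_{a\in A}\langle\eta,a\rangle\Big)\le C\mathcal D(A).$$

**Proof.** We may assume $0<\Delta:=\mathcal D(A)<\infty$. Let $E_k=\mathcal E(2^kA)$. Choose maps $\pi_k:A\to A$ with at most $e^{2E_k}$ values and $|a-\pi_ka|\le2^{-k}\sqrt{2E_k}$.

(a) The subgaussian maximal inequality, applied to the increments $\pi_{k+1}a-\pi_ka$, gives
$$\mathbf E\sup_a\langle\eta,a-\pi_0a\rangle\le C\sum_k2^{-k}(E_k+E_{k+1})\le C\Delta.$$
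Since $\mathbf E\exp(\kappa\langle\eta,a\rangle-\kappa^2|a|^2/2)\le1$, we also have
$$\mathbf E\max_a\big(\langle\eta,\pi_0a\rangle-\tfrac\kappa2|\pi_0a|^2\big)\le2\Delta/\kappa.$$
It remains to note that $|a|^2\ge\frac12|\pi_0a|^2-2\Delta$.

(b) If $2\Delta<\log2$, then $\pi_0$ is constant, so $|a|^2\le2\Delta$ on $A$ by symmetry. Part (a) and Jensen's inequality then give the claim.

Otherwise, work in the span of $A$, with Euclidean unit ball $B_2$, and regard $\eta$ as a random vector there. By (a), the supremum of $\langle\eta,a\rangle$ over $A\cap\sqrt\Delta B_2$ has mean at most $C\Delta$. So, with probability at least $1/2$,
$$\eta\in C\Delta\,(A\cap\sqrt\Delta B_2)^\circ\subset C\Delta A^\circ+C\sqrt\Delta B_2.\tag{4.2}$$
The duality theorem of Artstein, Milman and Szarek (2004) says the following, with an absolute constant $C$: if $N$ translates of $\delta B_2$ cover a symmetric convex body $A$, then $N^C$ translates of $C\delta A^\circ$ cover $B_2$. Apply it with $\delta=\sqrt{2\Delta}$. The right-hand side of (4.2) is then covered by $e^{C\Delta}$ translates of $C\Delta A^\circ$.

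The law of $\eta$ is even and log-concave, so the centered translate has the largest probability. Therefore $\mathbb P(\sup_A\langle\eta,a\rangle\le C\Delta)\ge\frac12e^{-C\Delta}$, which proves (b). □

To include a drift, define
$$\chi(t):=\sup_{|b|<1}\big(bt+\log(1-b^2)\big).$$
This function is even, and $0<\chi(t)\le t^2/4$ for $t\ne0$. The maximizer $b=\chi'(t)$ solves $t=2b/(1-b^2)$, whence
$$0\le1-\chi'(t)\le\min\{1,1/t\},\qquad t>0.\tag{4.3}$$

**Lemma 4.4.** *Let $\dim E<\infty$, and put*
$$R(\lambda):=\sup_{z\in\lambda U}\Big(mX_0(z)-\sum_j\chi(\langle z,x_j\rangle)\Big).$$
*Then $-\log\mathbf E\big(e^{-\lambda\|X\|}\mid\Pi\big)\le C\mathcal D(\lambda K)+CR(\lambda)$ almost surely.*

**Proof.** Fix $\Pi$. For $|b|<1$,
$$\rho(b):=\int\sqrt{p(y+b)p(y-b)}\,dy=(1-|b|)\cos\pi b+\pi^{-1}\sin\pi|b|.$$
This positive function is $1-O(b^2)$ near zero and of order $(1-|b|)^3$ near $\pm1$. Thus $\rho(b)\ge(1-b^2)^C$.

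Let $b=(b_j)$ be finitely supported with $|b_j|<1$, and put $\Phi(y)=\exp(-\lambda\|\sum y_jx_j\|)$. By symmetry and the arithmetic–geometric mean inequality for the two shifted densities,
$$\mathbf E\Phi(\xi+b)=\tfrac12\mathbf E\big(\Phi(\xi+b)+\Phi(\xi-b)\big)\ge\mathbf E\Phi(\eta)\prod_j\rho(b_j).$$
Here the $\eta_j$ are independent with densities $\sqrt{p(y+b_j)p(y-b_j)}/\rho(b_j)$. They satisfy the assumptions of Lemma 4.3(b). By (2.3) and the triangle inequality, the quantity to be estimated is therefore at most
$$C\mathcal D(\lambda K)+C\sup_{z\in\lambda U}\Big(mX_0(z)-\sum_jb_j\langle z,x_j\rangle-\sum_j\log(1-b_j^2)\Big).$$
The expression in parentheses is convex in $b$ and affine in $z$, and $\lambda U$ is compact. By the minimax theorem, the infimum of this supremum over $b$ equals $R(\lambda)$. □

### 4.2. The drift of a skewed process

The symmetrization in the next proof is the one used for offset Rademacher complexities by Liang, Rakhlin and Sridharan (2015).

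**Lemma 4.5.** *Let $g:\mathbb R\to\mathbb R$ be bounded and Lipschitz with $g(0)=0$, and let $\kappa>0$. Then*
$$\mathbf E\sup_{z\in\lambda U}\Big(\int g(\langle z,x\rangle)\,d\widetilde\Pi-\kappa\|uz\|_\alpha^\alpha\Big)\le CJ(\lambda),$$
*where $C$ depends only on $\alpha$, $\kappa$ and the two bounds on $g$.*

**Proof.** We suppress the argument $\langle z,x\rangle$. By homogeneity of $\nu$, there is $\theta>0$ with $2\theta\int g^2d\nu\le\kappa\|uz\|_\alpha^\alpha$ for all $z$. Put $G=g+\theta g^2$. The expression under the supremum is at most
$$\int G\,d\widetilde\Pi-\theta\int g^2\,d\Pi-\theta\int g^2\,d\nu.$$
If $\Pi'$ is an independent copy of $\Pi$, this is the conditional mean, given $\Pi$, of
$$\int G\,d(\widetilde\Pi-\widetilde\Pi')-\theta\int g^2\,d(\Pi+\Pi').$$
The superposition $\Pi+\Pi'$ is distributed as $(2^{1/\alpha}x_j)$. Given the superposition, the first integral is a Rademacher series.

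Since $|G|\le C|g|$, Lemma 4.3(a) applies to
$$A=\{(G(2^{1/\alpha}\lambda a_j))_j:a\in K\}.$$
Since $G$ is Lipschitz, $\mathcal D(A)\le\mathcal D(C\lambda K)$. Now use (4.1) and (2.1). □

**Proposition 4.6.** *In cases (I) and (II), $\mathbf ER(\lambda)\le CJ(\lambda)$. In case (III), $\mathbf ER(\lambda)\le C\sum_{i\ge0}J(2^{-i}\lambda)$.*

**Proof.** In case (I), $R=0$. Otherwise put $f(t)=\max\{mt-\chi(t),-A\}$ with a large constant $A$, and
$$\kappa_\pm:=\int_0^\infty\big(f(\pm r)\mp mr\,\mathbb 1_{\{\alpha>1\}}\big)\,\alpha r^{-1-\alpha}\,dr.$$
Let $A\uparrow\infty$. If $\alpha>1$, both numbers decrease to $-\int_0^\infty\chi(r)\alpha r^{-1-\alpha}dr<0$. If $\alpha<1$, both decrease to $-\infty$, since $m<1$ and $\chi(r)\sim r$. Fix $A$ and $\kappa>0$ such that $\kappa_\pm\le-\kappa$. For every $z$, almost surely,
$$mX_0(z)-\sum_j\chi(\langle z,x_j\rangle)\le\int f(\langle z,x\rangle)\,d\widetilde\Pi-\kappa\|uz\|_\alpha^\alpha.$$

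If $m<1$, then $f$ is bounded and Lipschitz, and Lemma 4.5 applies directly. If $m=1$, put
$$g_0(t)=f(t\wedge1),\qquad g_i(t)=f\big(2^i(t\wedge1)\big)-f\big(2^i(t\wedge\tfrac12)\big),\quad i\ge1.$$
By (4.3), the $g_i$ are uniformly bounded and uniformly Lipschitz. They vanish at zero and are non-negative for $i\ge1$. Moreover,
$$f(t)=\sum_{i\ge0}g_i(2^{-i}t),\qquad\|uz\|_\alpha^\alpha=(1-2^{-\alpha})\sum_{i\ge0}\|u(2^{-i}z)\|_\alpha^\alpha.$$
Apply Lemma 4.5 to each term, with $2^{-i}\lambda$ in place of $\lambda$. □

### 4.3. Completion of the proofs

**Proof of Theorem 1.4.** The lower bound is part of Proposition 2.3. By Jensen's inequality and Lemma 4.4,
$$\Lambda(\lambda)\le C\,\mathbf E\mathcal D(\lambda K)+C\,\mathbf ER(\lambda).$$
Now use (4.1), Proposition 4.6 and, in case (III),
$$\sum_{i\ge0}J(2^{-i}\lambda)\le2\int_0^\infty\Psi(t)\min\{t,\lambda\}\,t^{-2}dt.\qquad\square$$

To pass between $\Lambda$ and $\phi$, we use
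$$e^{-\phi(X,\varepsilon)-\lambda\varepsilon}\le e^{-\Lambda(\lambda)}\le e^{-\phi(X,\varepsilon)}+e^{-\lambda\varepsilon}.\tag{4.4}$$
In particular,
$$\phi\big(X,(\Lambda(\lambda)+1)/\lambda\big)\le\Lambda(\lambda)+1.\tag{4.5}$$
For Potter's bounds and Karamata's theorem, used next, see Bingham, Goldie and Teugels (1987). Constants in asymptotic statements may depend on all the data.

**Lemma 4.7.** *Let $(\lambda_n)$ be regularly varying with positive index, and let $w_n\preceq n^{1/\alpha}/\lambda_n$. Then $\Psi(\lambda_n)\preceq n$. If also $\Psi(\lambda_n)\succeq n$, then $w_n\approx n^{1/\alpha}/\lambda_n$.*

**Proof.** The $k$th term of the series (1.1) at $\lambda_n$ is at most $(C\lambda_n/\lambda_k)^{\alpha k}$. By Potter's bounds,
$$\lambda_n/\lambda_k\le C\max\{(n/k)^a,(n/k)^{a'}\}$$
for some $a,a'>0$. So, for a large constant $A$, the terms with $k>An$ sum to at most one. All other terms are at most $e^{Cn}$. This proves the first claim.

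For small $\eta>0$, the terms with $k<\eta n$ are at most $\exp(Cn\,\eta\log(1/\eta))$. If $\Psi(\lambda_n)\succeq n$, we can therefore fix $\eta$ so that, for all large $n$, some term with $k\ge\eta n$ is at least one. By Lemma 2.1,
$$w_{\lceil\eta n\rceil}\ge w_k\ge(k!)^{1/(\alpha k)}/\lambda_n\ge cn^{1/\alpha}/\lambda_n.\qquad\square$$

**Proof of Theorem 1.3.** Put $\varepsilon_n=n^{-1/\tau}L(n)$ and $\lambda_n=n/\varepsilon_n$. The assumption on $L$ gives $\varepsilon_n^{-\tau}L(1/\varepsilon_n)^\tau\approx n$. Choose a regularly varying function $h$ with $h(\lambda_n)\sim n$. Its index is $\tau/(1+\tau)\in(0,1)$.

By (2.4), $\phi(X,cn^{1-1/\alpha}w_n)\ge n$ whenever $w_n>0$. This proves (a) and the implication "$\Leftarrow$" in (b).

Next, assume the upper bound on $w_n$. Lemma 4.7 gives $\Psi\preceq h$. By Theorem 1.4 and Karamata's theorem, $\Lambda\preceq h$. Then (4.5) yields $\phi(X,C\varepsilon_n)\le Cn$. This proves "$\Rightarrow$" in (b), and hence in (c).

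Finally, assume the two-sided estimate for $\phi$. By (b), the upper bound on $w_n$ holds, and so $\Psi\preceq h$. By (4.4), $\Lambda\succeq h$. For $A>1$, Theorem 1.4 gives
$$\Lambda(\lambda)\le C(1+\log A)\Psi(A\lambda)+C\int_0^{\lambda/A}\Psi(t)\frac{dt}t+C\lambda\int_{A\lambda}^\infty\Psi(t)\frac{dt}{t^2}.$$
For large $\lambda$, the last two terms are at most $\delta_Ah(\lambda)$, where $\delta_A\to0$ as $A\to\infty$. Choosing $A$ large, we get $\Psi\succeq h$. Lemma 4.7 completes the proof. □

**Proof of Corollary 1.5.** (a) By (2.1), $J(\lambda)\le2\Psi(\lambda)/(1-\alpha)$.

(b) The doubling condition gives $\phi(X,\varepsilon/s)\le Cs^a\phi(X,\varepsilon)$ for some $a>0$, all $s\ge1$ and all small $\varepsilon$. Take $\varepsilon=(\Lambda(\lambda)+1)/\lambda$, which tends to zero because $\phi$ is finite. For $t\ge1$ and large $\lambda$, (4.4) and (4.5) give
$$\Lambda(t\lambda)\le\inf_{s\ge1}(Cs^a+t/s)(\Lambda(\lambda)+1)\le Ct^{a/(1+a)}\Lambda(\lambda).$$
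Using both bounds of Theorem 1.4, we obtain
$$\Lambda(\lambda)\le C\Psi(A\lambda)+CA^{-1/(1+a)}\Lambda(\lambda).$$
For large $A$, the last term can be absorbed, and (2.1) gives $\Lambda\preceq\Psi$.

Suppose that $E'$ has type $p>\alpha$. Write $X\overset d=k^{-1/\alpha}\sum_{i\le k}\pm X_i$, with independent copies $X_i$ and independent random signs. If all $\|X_i\|<\varepsilon$, the mean norm over the signs is at most $Ck^{1/p-1/\alpha}\varepsilon$. Hence $\phi(X,\varepsilon/2)\le k\,\phi(X,\varepsilon)+\log2$ for a fixed large $k$. This gives both finiteness and doubling.

(c) The lower bound follows from (2.4). The numbers $a_n=w_n/(n!)^{1/(\alpha n)}$ are non-increasing, so $\Psi(t)\le\sum_n\log(1+(ta_n)^\alpha)$. Since $\alpha>1$,
$$\mathbf E\|X\|=\lim_{\lambda\to0}\frac{\Lambda(\lambda)}\lambda\le C\int_0^\infty\frac{\Psi(t)}{t^2}\,dt\le C\sum_na_n\le C\sum_nn^{-1/\alpha}w_n.\qquad\square$$

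## 5. Open questions

**Question 1.** For $\alpha\ge1$, the two bounds in Theorem 1.4 may differ when $\phi$ grows faster than every power. Which additional quantity describes that range? An answer would also have to decide whether $X$ is bounded.

**Question 2.** We have excluded skewed processes with $\alpha=1$, and the case $\alpha<1$ with $\sup|\beta|=1$. Can the cost of the drift be described explicitly there?

## 6. The entropy gap

Aurzada, Lifshits and Linde (2009, Section 5.3) asked when the entropy gap
$$\mathcal G_n(u):=\frac{e_n(v)}{n^{1/2-1/\alpha}e_n(u)}$$
is bounded and how large it can be. For regular volume numbers, it is given by a deterministic formula.

**Proposition 6.1.** *Almost surely, $e_n(v)\ge cn^{1/2-1/\alpha}w_n$ for all large $n$. If $w_n\approx g(n)$ for a regularly varying $g$, then almost surely*
$$e_n(v)\approx n^{1/2-1/\alpha}w_n(u),\qquad\mathcal G_n(u)\approx\frac{w_n(u)}{e_n(u)}.$$

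**Proof.** Comparing volumes gives $e_n(v)\ge c\sqrt n\operatorname{vol}(P_IK)^{1/n}$ whenever $\#I=n$. Since $\mathbb P(\zeta_1\cdots\zeta_n>2^n)\le2^{-n}$, the first claim follows from Lemma 2.2 and the Borel–Cantelli lemma.

For the second, put $\lambda_n=n^{1/\alpha}/g(n)$. By Lemma 4.7, $\Psi(\lambda_n)\le Cn$. By Theorem 3.4 and Markov's inequality, $\mathcal E(\lambda_nK)\le C'n$ with probability at least $1-e^{-n}$. Thus, almost surely, $e_{kn}(v)\le C\sqrt n/\lambda_n$ for a fixed integer $k$ and all large $n$. Regular variation completes the proof. □

## 7. Examples and applications

### 7.1. Comparison with the entropy of $u_\infty$

A covering of $u(U)$ in $L_\infty$ induces a covering by cubes of the set defining $V$. Hence
$$w_n(u)\le4\sigma(S)^{1/\alpha}e_n(u_\infty).$$
So Theorem 1.3 contains Proposition 1.2(b) and extends it to cases (II) and (III).

It also applies when $u_\infty$ is not compact. For Lévy motion on $[0,1]$ in the supremum norm, $E=L_1[0,1]$ and $(uz)(s)=\int_s^1z(t)\,dt$. Passing to successive differences shows that $V=2^n/n!$ almost everywhere. Thus $w_n\approx1/n$, which gives the classical rate $\varepsilon^{-\alpha}$.

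### 7.2. Hilbert space norms

If $E$ is a Hilbert space, then
$$V(s_1,\dots,s_n)=\frac{\pi^{n/2}}{\Gamma(1+n/2)}\det\big(\langle\varphi(s_i),\varphi(s_j)\rangle\big)_{i,j\le n}^{1/2}.$$
Thus $e^\Psi$ is a Fredholm-type series in which the determinants are raised to the power $\alpha/2$. By Corollary 1.5(b), it gives the order of $\Lambda$ for every symmetric stable vector in a Hilbert space.

### 7.3. Skewed Riemann–Liouville processes

Let $Z$ be a strictly $\alpha$-stable Lévy process with skewness $\beta$, and put
$$R_H(t)=\int_0^t(t-s)^{H-1/\alpha}\,dZ(s),\qquad0\le t\le1.$$

**Corollary 7.1.** *Let $1\le q\le\infty$ and $H>[1/\alpha-1/q]_+$. If $\alpha>1$, or if $\alpha<1$ and $|\beta|<1$, then*
$$-\log\mathbb P\big(\|R_H\|_{L_q[0,1]}<\varepsilon\big)\approx\varepsilon^{-1/H}.$$

**Proof.** Take $E=L_{q'}[0,1]$, or $E=C[0,1]$ if $q=1$. For $\beta=0$, the assertion is due to Lifshits and Simon (2005) and Aurzada, Lifshits and Linde (2009, Proposition 7.5). Theorem 1.3(c) then gives $w_n\approx n^{1/\alpha-H-1}$. Apply Theorem 1.3(c) again, now with skewness $\beta$. □

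In the same way, every known rate $\varepsilon^{-\tau}L(1/\varepsilon)^\tau$ for a symmetric stable integral carries over to cases (II) and (III).

### 7.4. Sums of maxima

Consider
$$\|X\|=\sum_{k\ge1}2^{-k/\alpha}k^{-\gamma/\alpha}\max_{l\le2^k}|Y_{k,l}|,\qquad\gamma>\max\{1,\alpha\},$$
with i.i.d. standard symmetric $\alpha$-stable $Y_{k,l}$. Here $e_n(u)$ predicts the wrong rate; see Section 7.2 of Aurzada, Lifshits and Linde (2009).

The sets defining $V$ are products of cross-polytopes. With $y_k=(2\lambda)^\alpha k^{-\gamma}$, we obtain
$$\Psi(\lambda)=\sum_k\log\sum_{n=0}^{2^k}\binom{2^k}{n}\frac{(2^{-k}y_k)^n}{(n!)^\alpha}.$$
The $k$th summand has order $\min\{y_k,y_k^{1/(1+\alpha)}\}$ if $y_k\le2^{k(1+\alpha)}$, and order $2^k\log(e\,y_k2^{-k(1+\alpha)})$ otherwise. Summation, Theorem 1.4 and (4.4) give:

| Range | $\Psi(\lambda)\approx$ | $\phi(X,\varepsilon)\approx$ |
|---|---|---|
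| $\gamma<1+\alpha$ | $\lambda^{\alpha/\gamma}$ | $\varepsilon^{-\alpha/(\gamma-\alpha)}$ |
| $\gamma=1+\alpha$ | $\lambda^{\alpha/(1+\alpha)}\log\lambda$ | $\varepsilon^{-\alpha}\log(1/\varepsilon)^{1+\alpha}$ |
| $\gamma>1+\alpha$ | $\lambda^{\alpha/(1+\alpha)}(\log\lambda)^{1-\gamma/(1+\alpha)}$ | $\varepsilon^{-\alpha}\log(1/\varepsilon)^{1+\alpha-\gamma}$ |

These are the three regimes that Aurzada and Lifshits (2008) found by direct calculation.
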